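\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}

\title{Nonlinear stability at and above the critical horizontal field\\ in the two-dimensional MHD Rayleigh--Taylor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two incompressible, viscous, non-resistive fluids in an infinite two-dimensional slab with no-slip walls. The heavier fluid is on top, there is no surface tension, and the background magnetic field $(B,0)$ is horizontal. Y.~Wang found the critical strength $B_c$ for the linearized problem. We prove that the equilibrium is nonlinearly asymptotically stable if $|B|\ge B_c$ and nonlinearly unstable if $0<|B|<B_c$. The stability theorem includes the critical case $|B|=B_c$, for arbitrary depths and viscosities of the two layers.
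\end{abstract}

\section{Introduction}

\subsection{The problem and previous results}

Let $\Omega=\R\times(-\ell_-,\ell_+)$. Two fluids with constant densities $\rho_+>\rho_->0$ and viscosities $\mu_\pm>0$ lie above and below an interface that moves with them. With $\DD u=\nabla u+\nabla u^T$ and $P$ the total pressure, the equations are
\begin{equation}\label{euler}
\begin{gathered}
\rho(u_t+u\cdot\nabla u)-\dv(\mu\DD u)+\nabla P=b\cdot\nabla b-g\rho e_2,\\
b_t+u\cdot\nabla b=b\cdot\nabla u,\qquad \dv u=\dv b=0,\\
\jump u=0,\quad b\cdot n=0,\quad\jump{\mu\DD u-PI}n=0\ \text{ on the interface},\qquad u=0\ \text{ on }\partial\Omega .
\end{gathered}
\end{equation}
Here $\jump f=f_+-f_-$. We study the equilibrium $u=0$, $b=Be_1$ with flat interface $\Sigma=\R\times\{0\}$. Put
\[
G=g(\rho_+-\rho_-),\qquad B_c=\Big(\frac{G}{\ell_+^{-1}+\ell_-^{-1}}\Big)^{1/2}.
\]

The best previous results known to us are the following.
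\begin{itemize}
\item Wang \cite{W1} treated the \emph{linearized} problem with $\ell_\pm=1$. Growing modes exist if and only if $|B|<B_c$, and linear stability estimates hold if $|B|>B_c$. The explicit value of $B_c$ was computed in \cite{JJW,W2}.
\item Wang \cite{W2} treated the nonlinear problem in three dimensions. It is stable if the \emph{vertical} component of the field satisfies $|\bar B_3|>B_c$, and unstable if $|\bar B_3|<B_c$. The stability proof needs the field to be transversal to the interface. The case of equality is left open.
\item For a horizontal field in two dimensions, Jiang, Jiang and Zhao \cite{JJZ2} proved nonlinear stability strictly above a critical strength, and instability below it. Their model has a smooth density and no interface, is horizontally periodic, and has Navier slip walls. They describe this as a first step on the open problem arising from \cite{W1}, and leave no-slip walls and the infinite slab to future work. In \cite{JJZ1} they treated velocity damping in place of viscosity.
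\item For one homogeneous fluid, where there is no Rayleigh--Taylor mechanism, Ren, Xiang and Zhang \cite{RXZ} proved global existence near a horizontal field in a strip. See \cite{CHZ} for a recent result without walls.
\end{itemize}

We settle the nonlinear problem for a horizontal field in the original setting of \cite{W1}: sharp interface, no-slip walls, infinite slab. We also settle the borderline case $|B|=B_c$.

\subsection{Formulation}

As in \cite{W2,JJZ2}, the perturbed fluids and field are obtained from the equilibrium by an area-preserving deformation. We use the Eulerian abscissa $x$ and the label $z$ of a field line as coordinates. These are the flux coordinates of plasma physics, analogous to isopycnal coordinates for stratified fluids.

Let $\eta(t,x,z)$ be the displacement of the particle that is now at $y=(x,z+\eta_2)$ from its equilibrium position $(x-\eta_1,z)$. Preservation of area is then the \emph{linear} condition $\dv\eta=0$. From now on $\nabla=(\partial_x,\partial_z)$, $(\nabla u)_{ij}=\partial_ju_i$, and $\Omega_\pm=\Omega\cap\{\pm z>0\}$. Set
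\[
\theta=\eta_x,\quad a=\eta_2|_\Sigma,\quad J=1-\theta_1=1+\partial_z\eta_2,\quad M=I-e_1\otimes\theta,\quad D_t=\partial_t+u_1\partial_x,\quad X=J^{-1}\partial_x .
\]
The interface is the graph of $a$, with normal $Me_2=(-\theta_2,1)$. The Eulerian gradient is $J^{-1}M\nabla$, the rows of $M$ are divergence free, and $D_t$ is the material derivative. Differentiating $D_t\eta=u$ gives
\begin{equation}\label{comm}
D_t\nabla\eta=\nabla u-\theta\otimes\nabla u_1,\qquad J_t+(Ju_1)_x=0,\qquad D_tX=XD_t .
\end{equation}
The magnetic field is
\[
b=B(e_1+\theta/J)=B(e_1+X\eta).
\]
Since $M^Tb=Be_1$, it is divergence free in $y$, it is tangent to the interface, and $b\cdot\nabla_y=BX$. By \eqref{comm} it satisfies the induction equation $D_tb=BXu$. With
\[
q=P+g\rho(y_2-a),\qquad S=\mu J^{-1}(\nabla u\,M^T+M\nabla u^T)M,
\]
problem \eqref{euler} becomes
\begin{equation}\label{sys}
\begin{cases}
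D_t\eta=u,\qquad \dv\eta=0,\qquad\dv(u-u_1\theta)=0&\text{in }\Omega,\\
\rho JD_tu-\dv S+M\nabla q=B^2(\theta/J)_x-g\rho Ja_xe_1&\text{in }\Omega_\pm,\\
\jump\eta=\jump u=0,\qquad\jump{Se_2}=\jump q\,Me_2&\text{on }\Sigma,\\
\eta=u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $|\cdot|_s$ for that of $H^s(\Sigma)$, summed over the two traces if they differ. Derivatives in $z$ are taken in each layer separately, but $H^1_0=H^1_0(\Omega)$ includes continuity across $\Sigma$. With the natural norms, let
\[
Y=\{f:f,f_x\in L^2(\Omega)\},\qquad Z=\{f:f,\nabla f\in Y\},\qquad Z_0=Z\cap H^1_0 .
\]
Let $\chi(z)$ be the function that is linear in each layer, with $\chi(0)=1$ and $\chi(\pm\ell_\pm)=0$. Define
\begin{gather*}
\sigma=\theta+a\chi'e_1,\qquad E=\|\eta\|_{H^1}^2+\|\theta\|_Z^2+\|u\|_Z^2,\\
\cD=\|\sigma\|^2+\|\theta_{xx}\|^2+\|\nabla u\|_Z^2+\|u_t\|_Y^2+\|\nabla q\|_Y^2,\qquad
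\cG(T)=\sup_{[0,T]}E+\int_0^T\cD\,dt .
\end{gather*}

A \emph{solution} on $[0,T]$ is a solution of \eqref{sys} with $\cG(T)<\infty$ and $\inf J>0$. The pressure is taken modulo functions of $t$. For a solution, $u$ and $\eta$ are continuous in $t$ with values in $Z$, and $\theta$ is weakly continuous in $Z$. Data $(\eta_0,u_0)$ are \emph{admissible} if
\[
\eta_0\in H^1_0,\qquad \theta_0=\partial_x\eta_0\in Z_0,\qquad u_0\in Z_0,\qquad\dv\eta_0=\dv(u_0-u_{0,1}\theta_0)=0 .
\]

\subsection{The result}

\begin{theorem}\label{main}
Let $\rho_+>\rho_->0$ and $\mu_\pm,\ell_\pm,g>0$.

\smallskip\noindent
{\rm (i)} Let $|B|\ge B_c$. There are $\varepsilon_0,C>0$ such that all admissible data with $E(0)\le\varepsilon_0$ have a unique global solution. It satisfies $\cG(\infty)\le CE(0)$ and
\[
\|u(t)\|\le C\sqrt{E(0)}\,(1+t)^{-1/2},\qquad
\|b(t)-Be_1\|+|a(t)|_{1/2}\le C\sqrt{E(0)}\,(1+t)^{-\gamma},
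\]
where $\gamma=1/2$ if $|B|>B_c$ and $\gamma=1/3$ if $|B|=B_c$. Moreover $u$, $b-Be_1$ and $a$ tend to zero uniformly in space.

\smallskip\noindent
{\rm (ii)} Let $0<|B|<B_c$. There are $c_0>0$, times $T_j$, and admissible data in $C_c^\infty(\Omega)$ with $E_j(0)\to0$, whose solutions exist on $[0,T_j]$ and satisfy $|a_j(T_j)|_0\ge c_0$.
\end{theorem}

For $\ell_\pm=1$ this upgrades the linear threshold in \cite[Theorem 2.2]{W1} to a nonlinear one, endpoint included. To our knowledge, (i) is new even for large $|B|$, and it is the first nonlinear stability result for the magnetic Rayleigh--Taylor problem at the critical strength. We do not treat the critical case for a transversal field.

No compatibility condition on the initial stress is needed. The theorem covers all Lagrangian data that satisfy the kinematic constraints of \cite{W2} and have displacement small in $H^3(\Omega_\pm)$ and velocity small in $H^2(\Omega_\pm)$; see the end of Section~\ref{sec:local}.

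There are two main difficulties. First, a horizontal field gives no dissipation for the shear $\partial_z\eta_1$. In \eqref{sys} the shear does not occur in any coefficient. We remove it from the commutators by differentiating along the field with $X$ and then exchanging an $x$-derivative with a $z$-derivative. Second, at $|B|=B_c$ the quadratic potential energy controls only $\sigma$, not $\theta$. Lemma~\ref{critical} uses the no-slip condition to show that it still dominates the cubic terms.

Testing the momentum equation with the displacement is taken from \cite{W2,JJZ2}. The local theory follows the classical Lagrangian scheme of Solonnikov. The instability proof uses the bootstrap of Guo and Strauss \cite{GS} and a variational growth rate as in \cite{GT,W1}.

\section{Basic inequalities}

Constants in $\ls$ and $O(\cdot)$ may depend on the physical parameters and on $B$, but not on time. Integrals without a domain are over $\Omega$. A hat denotes the Fourier transform in $x$, and for functions of $z$ alone $\|\cdot\|$ is the $L^2$ norm in $z$.

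In each layer we have the one-dimensional trace inequality
\begin{equation}\label{tr}
\lambda^{1/2}\sup_z|f(z)|\ls\lambda\|f\|+\|f'\|\qquad(\lambda\ge1).
\end{equation}
Taking $\lambda=\langle\xi\rangle$ gives $\sup_z\|f(\cdot,z)\|_{H^{3/2}}\ls\|f\|_Z$. Together with the one-dimensional Sobolev inequalities this yields
\begin{equation}\label{prod}
\|fh\|_Y+\|fh_x\|\ls\|f\|_Y\|h\|_Z,\qquad\|fh\|_Z\ls\|f\|_Z\|h\|_Z,\qquad\|f\|_\infty\ls\|f\|^{1/4}\|f\|_Z^{3/4}.
\end{equation}
We write $c(\theta)$ for any tensor-valued function that is analytic near $0$ with $c(0)=0$. It may be different in the two layers. By its power series, $c(\theta)$ is bounded by a multiple of $\theta$ in any Banach algebra norm in which $\theta$ is small.

We use the Poincar\'e and Korn inequalities in $H^1_0$ freely. Let $\cV=\{v\in H^1_0:\dv v=0\}$. Each $v\in\cV$ equals $(-\phi_z,\phi_x)$ with $\phi\in H^2_0(\Omega)$, so $\cV\cap C_c^\infty$ is dense in $\cV$. For $v\in\cV$, integration by parts gives
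\begin{equation}\label{ibp}
\int\nabla q\cdot v=-\int_\Sigma\jump qv_2,\qquad\int g\rho a_xv_1=-G\int_\Sigma av_2 .
\end{equation}
Define
\[
\cA(v,w)=\frac12\int\mu\,\DD v:\DD w,\qquad Q(v,w)=B^2\int v_x\cdot w_x-G\int_\Sigma v_2w_2,\qquad Q(v)=Q(v,v).
\]

For the rest of this section let $\eta\in\cV$ with $\theta\in Z_0$. The mean of $\theta_1=-\partial_z\eta_2$ across each layer is $-a\chi'$. So $\sigma_1$ is $\theta_1$ minus its mean across the layer, and orthogonality gives
\begin{equation}\label{Qsplit}
\begin{aligned}
\|\theta\|^2&=\|\sigma\|^2+(\ell_+^{-1}+\ell_-^{-1})|a|_0^2,\\
Q(\eta)&=B^2\|\sigma\|^2+(B^2-B_c^2)(\ell_+^{-1}+\ell_-^{-1})|a|_0^2 .
\end{aligned}
\end{equation}

\begin{lemma}
For every $B\neq0$,
\begin{align}
\|\theta_x\|_Y+|a_x|_1&\ls\|\sigma\|+\|\theta_{xx}\|,\label{thx}\\
\sup_z\|\theta(\cdot,z)\|_{H^{3/2}}^2&\ls\sqrt{E\cD},\label{half}\\
Q(\eta_{xx})&\ge\tfrac12B^2\|\theta_{xx}\|^2-C\|\sigma\|^2.\label{gard}
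\end{align}
\end{lemma}

\begin{proof}
The function $r=\eta_2-a\chi$ vanishes on the walls and $r_z=-\sigma_1$, so $\|\hat r\|\ls\|\hat\sigma\|$. Since $a_x\chi=\sigma_2-r_x$,
\begin{equation}\label{xia}
|\xi\hat a|\ls\langle\xi\rangle\|\hat\sigma\| .
\end{equation}
With $\|\sigma_{xx}\|\le\|\theta_{xx}\|$ this gives \eqref{thx}. Next, $|\hat\eta(z)|^2\le2\|\hat\eta\|\|\hat\eta_z\|$, so
\[
\int_\R\langle\xi\rangle^3\xi^2|\hat\eta(z)|^2d\xi
\le2\int_\R\big(\langle\xi\rangle\xi^2\|\hat\eta\|\big)\big(\langle\xi\rangle^2\|\hat\eta_z\|\big)d\xi
\ls\|\theta_x\|_Y\sqrt E .
\]
This is \eqref{half}. Finally, $\theta_2=\sigma_2$ and $\partial_z\theta_2=-\partial_x\theta_1$ give
\[
|a_{xx}|_0^2\le2\|\partial_x\theta_2\|\|\partial_x\partial_z\theta_2\|\le2\|\sigma\|^{1/2}\|\theta_{xx}\|^{3/2},
\]
and \eqref{gard} follows from Young's inequality.
\end{proof}

\begin{lemma}[Critical inequality]\label{critical}
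We have
\[
\|\theta\|^3\ls\|\nabla\eta\|\,\|\sigma\|^2,\qquad\int|\theta|^3\ls\sqrt E\,\|\sigma\|^2 .
\]
\end{lemma}

\begin{proof}
Since $\eta_1=0$ on the upper wall, $\hat\sigma_1(\ell_+)=-\hat a/\ell_+$. On $(0,\ell_+)$ the function $\hat\sigma_1$ has mean zero and derivative $i\xi\partial_z\hat\eta_1$. Hence
\[
|\hat a|^2\ls|\xi|\,\|\hat\sigma\|\,\|\hat\eta_z\| .
\]
For $|\xi|\le1$, multiply by $|\hat a|$ and use \eqref{xia} to get
\[
|\hat a|^3\ls\|\hat\sigma\|^2\|\hat\eta_z\| .
\]
For $|\xi|\ge1$ the same bound follows from \eqref{xia} and $|\hat a|\ls\|\hat\eta_z\|$. Raise it to the power $2/3$, integrate in $\xi$ and apply H\"older's inequality. This gives $|a|_0^3\ls\|\sigma\|^2\|\eta_z\|$. The first claim follows from \eqref{Qsplit} and $\|\sigma\|\le\|\nabla\eta\|$.

For the second, note that $\|\sigma\|_\infty\ls\|\theta\|_\infty\ls\sqrt E$ and
\begin{equation}\label{atrace}
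\|a\|_{L^3(\R)}\ls|a|_{1/2}\ls\|\nabla\eta_2\|=\|\theta\| .
\end{equation}
Thus $\int|\theta|^3\ls\|\sigma\|_\infty\|\sigma\|^2+\|\theta\|^3\ls\sqrt E\|\sigma\|^2$.
\end{proof}

\section{The two-phase Stokes problem}

For $0<T<\infty$ define
\begin{align*}
\|u\|_{\mathbb U_T}^2&=\sup_{[0,T]}\|u\|_Z^2+\int_0^T\big(\|\nabla u\|_Z^2+\|u_t\|_Y^2\big)dt,
&& u(t)\in Z_0,\\
\|R\|_{\mathbb V_T}^2&=\|R(0)\|_Y^2+\int_0^T\big(\|R\|_Y^2+\|R_t\|_Y^2+\|\dv R\|_Z^2\big)dt,
&& R_2(t)\in H^1_0 .
\end{align*}
For $\kappa$ on $(0,T)\times\Sigma$, let $\|\kappa\|_{\mathbb K_T}$ be the norm of its extension by zero in $L^2(\R;H^{3/2})\cap H^{1/4}(\R;H^1)$. We also use the algebra norm
\[
\|h\|_{\mathbb M_T}=\sup_t|h(t)|_{3/2}+\sup_{t\ne t'}\frac{|h(t)-h(t')|_1}{|t-t'|^{1/2}} .
\]

We need two standard facts \cite[Ch.~1, Theorems 3.1 and 11.4]{LM}. In each layer, $L^2(\R;H^2)\cap H^1(\R;L^2)$ embeds in $C_b(\R;H^1)$. Multiplication by the indicator of a half-line is bounded on $H^{1/4}(\R)$; hence so is multiplication by $1_{(0,T)}$, uniformly in $T$, also for Hilbert-valued functions.

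\begin{lemma}\label{stokes}
The following hold with constants independent of $T$.

{\rm (a)} Both traces of $\nabla u$ on $\Sigma$ satisfy $\|\nabla u\|_{\mathbb K_T}\ls\|u\|_{\mathbb U_T}$. Also $\|h\kappa\|_{\mathbb K_T}\ls\|h\|_{\mathbb M_T}\|\kappa\|_{\mathbb K_T}$.

{\rm (b)} Let $u_0\in Z_0$, $f\in L^2(0,T;Y)$, $R\in\mathbb V_T$ and $\kappa\in\mathbb K_T$, with $\dv u_0=\dv R(0)$. Then
\begin{equation}\label{lin}
\begin{gathered}
\rho u_t-\dv(\mu\DD u)+\nabla q=f,\qquad\dv u=\dv R\quad\text{in }\Omega_\pm,\\
\jump{(\mu\DD u-qI)e_2}=\kappa,\qquad u(0)=u_0
\end{gathered}
\end{equation}
has a unique solution with $u\in\mathbb U_T$ and $\nabla q\in L^2(0,T;Y)$, and
\[
\|u\|_{\mathbb U_T}+\|\nabla q\|_{L^2Y}\ls\|u_0\|_Z+\|f\|_{L^2Y}+\|R\|_{\mathbb V_T}+\|\kappa\|_{\mathbb K_T}.
\]
\end{lemma}

\begin{proof}
Let $\tilde u=e^{|t|\Delta}u(0)$, where $\Delta$ is the Dirichlet Laplacian of $\Omega$. Then $\tilde u$ and $\tilde u_x$ lie in $L^2(\R;H^2)\cap H^1(\R;L^2)$, with norms $\ls\|u(0)\|_Z$. A function on $[0,T]$ that vanishes at $t=0$ will be extended evenly about $T$, and by zero outside $[0,2T]$. Let $(\tau,\xi)$ be dual to $(t,x)$ and put $\lambda=(1+\xi^2+|\tau|)^{1/2}$.

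(a) Extend $u$ to $t\in\R$ as $\tilde u+(u-\tilde u)$. Apply \eqref{tr} to the transform of $\nabla u$, use $\lambda\|f'\|\ls\lambda^2\|f\|+\|f''\|$, and finally multiply by $1_{(0,T)}$. This gives the first bound. For the second, extend $h$ constantly in time and use the Gagliardo seminorm. The bound follows because $H^1(\R)$ and $H^{3/2}(\R)$ are algebras and $\int_\R\min(1,|t|)|t|^{-3/2}dt<\infty$.

(b) Subtract $\tilde u$ from $u$, and replace $R$ by $R-\tilde u-e^{-t}(R(0)-u_0)$. This reduces us to $u_0=0$ and $R(0)=0$. Extend $R$ as above and $f,\kappa$ by zero. Take the Fourier transform in $(t,x)$ and drop the hats. Let $d=i\xi R_1+R_2'$. For $\xi\ne0$ we solve the resulting problem in $z$ with the bound
\begin{equation}\label{res}
\lambda^2\|u\|+\lambda\|u'\|+\|u''\|+\|\xi q\|+\|q'\|\ls N,
\end{equation}
where
\[
N=\|f\|+\lambda^{1/2}|\kappa|+(1+|\tau|)\|R\|+\|\xi d\|+\|d'\| .
\]

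Divide each layer into $\lceil\lambda\rceil$ equal intervals $I$. Let $\phi_I\in C_c^\infty(I)$ be rescaled copies of a fixed bump function, with $\int_I\phi_I=1$, and put $\Pi h=\sum_I(\int_Ih)\phi_I$. Its adjoint is $\Pi^*h=\sum_I(\int_Ih\phi_I)1_I$. Estimating on each $I$ gives, for $0\le j\le2$,
\begin{equation}\label{Pi}
\begin{gathered}
\|(\Pi h)^{(j)}\|\ls\lambda^j\|h\|,\qquad\Big\|\int_{-\ell_-}^z(h-\Pi h)\Big\|\ls\lambda^{-1}\|h\|,\\
\|h-\Pi^*h\|\ls\lambda^{-1}\|h'\|,\qquad\|\Pi^*(h')\|\ls\lambda\|h\| .
\end{gathered}
\end{equation}

\emph{The divergence.} If $\xi^2>1+|\tau|$, replace $R$ by $(d/(i\xi),0)$, which has the same divergence. Then $\lambda^2\|R\|\ls N$ in all cases. Set
\[
U_1=\Pi R_1,\qquad U_2=R_2+i\xi\int_{-\ell_-}^z(R_1-\Pi R_1).
\]
Then $U\in H^1_0$, $i\xi U_1+U_2'=d$ and $U_2''=d'-i\xi U_1'$. By \eqref{Pi} and interpolation, $\lambda^2\|U\|+\lambda\|U'\|+\|U''\|\ls N$. So $v=u-U$ must solve the divergence-free problem with new data $\tilde f,\tilde\kappa$. By \eqref{tr} they satisfy $\|\tilde f\|+\lambda^{1/2}|\tilde\kappa|\ls N$.

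\emph{The velocity.} On $\{v\in H^1_0:i\xi v_1+v_2'=0\}$ consider
\[
i\tau\int\rho v\cdot\bar w\,dz+\frac12\int\mu\,\DD v:\overline{\DD w}\,dz=\int\tilde f\cdot\bar w\,dz-\tilde\kappa\cdot\bar w(0).
\]
For $w=v$ the modulus of the left side is $\gtrsim\lambda^2\|v\|^2+\|v'\|^2$. The right side is $O(\lambda^{-1}N(\lambda\|w\|+\|w'\|))$. The Lax--Milgram lemma gives a solution with $\lambda^2\|v\|+\lambda\|v'\|\ls N$. Since $v_2''=-i\xi v_1'$, also $\|v_2''\|\ls N$.

\emph{The pressure.} The distribution $\tilde f-\tilde\kappa\delta_0-i\tau\rho v+\dv(\mu\DD v)$ on $(-\ell_-,\ell_+)$ lies in $H^{-1}$ and annihilates divergence-free fields. So it equals $(i\xi q,q')$ with $q\in L^2$. This gives the equations in both layers and the jump condition. In each layer the second equation gives $\|q'\|\ls N$. The first reads $i\xi q=\mu v_1''+h$ with $\|h\|\ls N$. By \eqref{Pi},
\[
\|\xi q\|\le|\xi|\,\|q-\Pi^*q\|+\|\Pi^*(\mu v_1''+h)\|\ls\|q'\|+\lambda\|v_1'\|+\|h\|\ls N .
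\]
Hence $\|v_1''\|\ls N$, and \eqref{res} is proved.

The construction is measurable in $(\tau,\xi)$. Multiply \eqref{res} by $\langle\xi\rangle$ and apply Plancherel's theorem, recovering $q$ from its gradient and its jump. This gives a solution for $t\in\R$ with the stated bound. On any time interval where $f$, $d$ and $\kappa$ vanish, $\int\rho|u|^2$ is nonincreasing. This shows that $u=0$ for $t\le0$, and it also proves uniqueness.
\end{proof}

\section{Local existence}\label{sec:local}

\begin{proposition}\label{local}
There are $\delta_1,C_1>0$ such that admissible data with $E(0)\le\delta_1$ have a solution on $[0,1]$ with $\cG(1)\le C_1E(0)$. Any solution on $[0,T]$, $T\le1$, with the same data coincides with it.
\end{proposition}

\begin{proof}
\emph{Step 1: the Lagrangian problem.} For an unknown velocity $v$ put
\[
\zeta=(x,z+\eta_{0,2})+\int_0^tv,\qquad A=\operatorname{cof}\nabla\zeta,\qquad J_0=1-\theta_{0,1},\qquad S^L=\mu J_0^{-1}(\nabla v\,A^T+A\nabla v^T)A .
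\]
The vector $Ae_2=(-\partial_x\zeta_2,\partial_x\zeta_1)$ is continuous across $\Sigma$. With $\pi=P\circ\zeta+g\rho z$ and $b\circ\zeta=B\zeta_x/J_0$, problem \eqref{euler} reads
\begin{equation}\label{lag}
\begin{gathered}
\rho J_0v_t-\dv S^L+A\nabla\pi=B^2(\zeta_x/J_0)_x+g\rho(Ae_2-J_0e_2),\\
\dv(A^Tv)=0,\qquad\jump{S^Le_2}=\jump\pi Ae_2,\qquad v(0)=u_0 .
\end{gathered}
\end{equation}
The constraint says that $\partial_t\det\nabla\zeta=0$, so $\det\nabla\zeta=J_0$. System \eqref{lag} is equivalent to \eqref{lin} for $(v,\pi)$ with $f=Kv+f_0+f_1$, where
\begin{align*}
Kv&=\int_0^t\big(B^2v_{xx}+g\rho(-\partial_xv_2,\partial_xv_1)\big),\qquad
f_0=B^2(\theta_0/J_0)_x+g\rho(-\theta_{0,2},\theta_{0,1}),\\
f_1&=\rho\theta_{0,1}v_t+\dv(S^L-\mu\DD v)+(I-A)\nabla\pi+B^2\Big((J_0^{-1}-1)\int_0^tv_x\Big)_x,\\
R&=(I-A^T)v,\qquad
\kappa=\jump{(\mu\DD v-S^L)e_2+S^L_{22}(Ae_2-e_2)/\partial_x\zeta_1}.
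\end{align*}
In $\kappa$ we used the second component of the jump condition, $\jump\pi=\jump{S^L_{22}}/\partial_x\zeta_1$.

Let $T\le1$, and let $\mathcal Sf$ be the velocity solving \eqref{lin} when all other data vanish. Lemma~\ref{stokes} on $(0,t)$ gives $\|K\mathcal Sf(t)\|_Y^2\le C\int_0^t\|f\|_Y^2$. So $\|(K\mathcal S)^n\|^2\le C^n/n!$ on $L^2(0,T;Y)$, and $I-K\mathcal S$ is invertible. Thus Lemma~\ref{stokes}(b) remains true for $T\le1$ with $Kv$ moved to the left side.

Consider the set where $v(0)=u_0$ and $\|v\|_{\mathbb U_T}+\|\nabla\pi\|_{L^2Y}\le r$. Since $\partial_t\nabla\zeta=\nabla v\in L^2(0,T;Z)$,
\[
\sup_t\|\nabla\zeta-I\|_Z+\|\nabla\zeta-I\|_{\mathbb M_T}\ls\sqrt{E(0)}+r .
\]
Also $R(0)=u_{0,1}\theta_0$, $R_2\in H^1_0$, $\dv R=(I-A):\nabla v$, and $R_t=(I-A^T)v_t-A_t^Tv$. By \eqref{prod} and Lemma~\ref{stokes}(a), the map
\[
(v,\nabla\pi)\mapsto(f_1,R,\kappa)\in L^2Y\times\mathbb V_T\times\mathbb K_T
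\]
has size $O((\sqrt{E(0)}+r)r)$ and Lipschitz constant $O(\sqrt{E(0)}+r)$ on this set. Moreover $\|f_0\|_Y\ls\sqrt{E(0)}$. For small $E(0)$, the contraction principle gives a solution of norm $O(\sqrt{E(0)})$. It is the only one of norm at most $r_0$, where $r_0>0$ is independent of $T\le1$.

\emph{Step 2: change of variables.} Let $\Phi=(\varphi(x,z),z)$, with $\varphi$ continuous and $\|\nabla\Phi-I\|_Z$ small. Then $\Phi$ is bi-Lipschitz and preserves horizontal lines, so composition with $\Phi^{\pm1}$ is bounded on $Y$ and on $H^1_0$. We have $\nabla(f\circ\Phi)=(\nabla f\circ\Phi)\nabla\Phi$ and $(\nabla\Phi)^{\pm1}\in I+Z$. By \eqref{prod}, composition with $\Phi^{\pm1}$ is therefore bounded on $Z$, and then on $\{f\in H^1_0:\nabla f\in Z\}$.

Take $\Phi=(\zeta_1,z)$ and define
\[
u=v\circ\Phi^{-1},\qquad\eta=\Big(\eta_0+\int_0^tv\Big)\circ\Phi^{-1},\qquad q=\pi\circ\Phi^{-1}+g\rho(\eta_2-a).
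\]
Then $\zeta=(x,z+\eta_2)\circ\Phi$, $D_t\eta=u$, $D_tu=v_t\circ\Phi^{-1}$, and
\[
\theta\circ\Phi=\frac{\theta_0+\int_0^tv_x}{\partial_x\zeta_1},\qquad
(1-\theta_1)\circ\Phi=\frac{J_0}{\partial_x\zeta_1}=\frac{\det\nabla\zeta}{\det\nabla\Phi}=(1+\partial_z\eta_2)\circ\Phi .
\]
So $\dv\eta=0$, the triple $(\eta,u,q)$ solves \eqref{sys}, and $\cG(1)\ls E(0)$.

\emph{Step 3: uniqueness.} Given any solution with small data, solve $\partial_t\zeta_1=u_1(t,\zeta_1,z)$ with $\zeta_1(0)=x$. For short times the Picard iterates converge uniformly. By Step 2 they all satisfy $\|\nabla\zeta_1-e_1\|_Z\le C\int_0^t\|\nabla u\|_Z$, and so does their limit. Reversing Step 2 gives a solution of \eqref{lag}. Its norm on $[0,T]$ is at most $r_0$ if $T$ is small. Hence solutions with the same small data agree for a short time. The constructed solution stays small on $[0,1]$, so this argument can be restarted at any time up to which the two solutions agree.
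\end{proof}

Step 2 also identifies our class of data. Let $\psi\in H^1_0$ be a Lagrangian displacement with $\det(I+\nabla\psi)=1$ and field $B(e_1+\psi_x)$. Let $v_0\in Z_0$ be a Lagrangian velocity satisfying the incompressibility constraint. Suppose that $\nabla\psi$ and $v_0$ are small in $Z$, and put $\Phi=(x+\psi_1,z)$. Then $(\psi,v_0)\circ\Phi^{-1}$ is admissible, has small $E$, and describes the same Eulerian state.

\section{The high-order estimate}

In this section and the next we consider a solution on $[0,T]$ with $\sup_{[0,T]}E\le\delta$, where $\delta$ is small and independent of $T$.

The pair $(u,q)$ solves \eqref{lin} with $f=B^2\theta_x-g\rho a_xe_1+f^\sharp$ and
\begin{align*}
f^\sharp&=\rho\theta_1u_t-\rho Ju_1u_x+\dv(S-\mu\DD u)+(\theta\cdot\nabla q)e_1+B^2(\theta_1\theta/J)_x+g\rho\theta_1a_xe_1,\\
R&=u_1\theta,\qquad\kappa=\jump{(\mu\DD u-S)e_2-S_{22}\theta_2e_1}.
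\end{align*}
Here we used $\jump q=\jump{S_{22}}$. Note that $S-\mu\DD u=c(\theta)\nabla u$, $\kappa=\jump{c(\theta)\nabla u}$ and $\dv R=\theta\cdot\nabla u_1$. Since $\eta_t=u-R$, we have $\|\theta_t\|_Y\ls\|\eta_t\|_Z\ls\|u\|_Z$. So \eqref{prod} and \eqref{thx} give
\begin{equation}\label{nl}
\|f^\sharp\|_Y+\|R\|_Z+\|R_t\|_Y+\|\dv R\|_Z\ls\sqrt{E\cD},\qquad|\kappa|_{3/2}\ls|\theta|_{3/2}\sqrt\cD .
\end{equation}
By \eqref{ibp},
\begin{equation}\label{weak}
\int\rho u_t\cdot w+\cA(u,w)+Q(\eta,w)=\int f^\sharp\cdot w-\int_\Sigma\kappa\cdot w\qquad(w\in\cV).
\end{equation}

Let $\Gamma=\DD\eta$. By \eqref{comm},
\begin{equation}\label{Gam}
D_t\Gamma=k:=\DD u-\theta\otimes\nabla u_1-\nabla u_1\otimes\theta,\qquad\|k\|_Z\ls\sqrt\cD,\qquad\|\Gamma_x\|_Y\ls\sqrt E .
\end{equation}
The dissipation does not control $\Gamma_{xx}$. Nevertheless the error in the next identity has two factors of $\sqrt\cD$.

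\begin{lemma}\label{visc}
We have $\displaystyle\frac d{dt}\,\frac14\int\mu J|X^2\Gamma|^2=\cA(u_{xx},\eta_{xx})+O(\sqrt E\,\cD)$.
\end{lemma}

\begin{proof}
Since $u_1\in L^2(0,T;W^{1,\infty})$, the flow of $D_t$ is bi-Lipschitz in space. If $f$ and its distributional derivative $D_tf$ lie in $L^2((0,T)\times\Omega)$, then $f$ is absolutely continuous along almost every trajectory, with derivative $D_tf$. Differentiating \eqref{comm} in $x$ and using \eqref{prod} shows that this applies to $\partial_x^j\nabla\eta$ for $j\le2$. So the product rule is valid, $D_tX^2\Gamma=X^2k$, and
\[
\frac d{dt}\,\frac14\int\mu J|X^2\Gamma|^2=\frac12\int\mu J\,X^2\Gamma:X^2k .
\]
Now $X^2f=J^{-2}f_{xx}+J^{-3}\theta_{1x}f_x$. Therefore
\[
J\,X^2\Gamma:X^2k=J^{-3}\Gamma_{xx}:k_{xx}+J^{-4}\theta_{1x}(\Gamma_x:k_x)_x+J^{-5}\theta_{1x}^2\,\Gamma_x:k_x .
\]
Integrate the middle term by parts in $x$. By \eqref{prod} and \eqref{thx}, the last two terms then contribute at most
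\[
C\big(\|\theta_{xx}\|+\|\theta_{1x}^2\|\big)\|\Gamma_x:k_x\|\ls\|\theta_x\|_Y\|\Gamma_x\|_Y\|k\|_Z\ls\sqrt E\,\cD .
\]

For the first term write
\[
J^{-3}k_{xx}=\DD u_{xx}+F_x-(J^{-3})_xk_x,\qquad F=(J^{-3}-1)k_x+(k-\DD u)_x .
\]
The term $\DD u_{xx}$ gives $\cA(u_{xx},\eta_{xx})$. The last term contributes at most $C\|\Gamma_{xx}\|\|\theta_x\|_Y\|k\|_Z\ls\sqrt E\cD$. It remains to bound $\int\mu F_x:\Gamma_{xx}$. By \eqref{prod}, and since $H^{3/2}(\R)$ multiplies $H^{1/2}(\R)$,
\[
\|\nabla F\|\ls\sqrt{E\cD},\qquad|F|_{1/2}\ls|\theta|_{3/2}\sqrt\cD .
\]
Each entry of $\Gamma_{xx}$ is a sum of components of $\theta_{xx}$ and $\theta_{xz}$. Those of $\theta_{xx}$ contribute $O(\sqrt E\cD)$. For the others we exchange derivatives. Componentwise,
\[
\int\mu F_x\,\theta_{xz}=\int\mu F_z\,\theta_{xx}+\big\langle\jump{\mu F},\theta_{xx}\big\rangle_{H^{1/2}(\Sigma),H^{-1/2}(\Sigma)} .
\]
This follows from two integrations by parts for smooth functions, and by density for $F\in H^1(\Omega_\pm)$ and $\theta_x\in H^1_0$. The right side is at most $C\sqrt E\cD+C|\theta|_{3/2}^2\sqrt\cD$, which is $O(\sqrt E\cD)$ by \eqref{half}.
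\end{proof}

\begin{proposition}\label{high}
For every $B\ne0$, if $\delta$ is small enough then
\[
\cG(T)\ls E(0)+\sup_{[0,T]}\|\nabla\eta\|^2+\int_0^T\big(\|\sigma\|^2+\|u\|^2\big)dt .
\]
\end{proposition}

\begin{proof}
On $\Sigma$ we have $|\theta|_{3/2}+|\theta_t|_{1/2}\ls\|\theta\|_Z+\|\eta_t\|_Z\ls\sqrt\delta$. Interpolation gives $\|\theta\|_{\mathbb M_T}\ls\sqrt\delta$, so $\|\kappa\|_{\mathbb K_T}\ls\sqrt\delta\|u\|_{\mathbb U_T}$ by Lemma~\ref{stokes}(a). By Lemma~\ref{stokes}(b), \eqref{nl} and \eqref{thx},
\[
\|u\|_{\mathbb U_T}^2+\|\nabla q\|_{L^2Y}^2\ls E(0)+\delta\cG(T)+\int_0^T\big(\|\sigma\|^2+\|\theta_{xx}\|^2\big)dt .
\]
Since $E\ls\|\nabla\eta\|^2+\|\nabla\eta_{xx}\|^2+\|u\|_Z^2$, it follows that
\begin{equation}\label{parab}
\cG(T)\ls E(0)+\sup_{[0,T]}\big(\|\nabla\eta\|^2+\|\nabla\eta_{xx}\|^2\big)+\int_0^T\big(\|\sigma\|^2+\|\theta_{xx}\|^2\big)dt .
\end{equation}

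Next take $w=\partial_x^4\eta$ in \eqref{weak}. To justify this, mollify $w$ in $x$, integrate by parts in $x$ and pass to the limit. By \eqref{nl} and \eqref{half} the right side is at most
\[
\|f^\sharp_x\|\|\theta_{xx}\|+C|\kappa|_{3/2}|\theta|_{3/2}\ls\sqrt E\,\cD .
\]
Put $H=\frac14\int\mu J|X^2\Gamma|^2+\int\rho u_{xx}\cdot\eta_{xx}$. Lemma~\ref{visc} gives
\[
H'+Q(\eta_{xx})=\int\rho u_{xx}\cdot\eta_{xxt}+O(\sqrt E\,\cD).
\]
We have $\|\eta_{xxt}\|\ls\|u\|_Z\ls\sqrt\cD$ and $\|u_{xx}\|\ls\|u\|^{1/3}\cD^{1/3}$. With \eqref{gard}, for every $\epsilon>0$,
\[
H'+\tfrac12B^2\|\theta_{xx}\|^2\le(\epsilon+C\sqrt\delta)\cD+C_\epsilon\big(\|\sigma\|^2+\|u\|^2\big).
\]
Moreover $\|\theta_{1x}\Gamma_x\|\ls E$ and $\|\eta_{xx}\|\ls\|\theta\|^{1/2}E^{1/4}$. By Korn's inequality,
\[
C^{-1}\|\nabla\eta_{xx}\|^2-(\epsilon+C\delta)E-C_\epsilon\|\nabla\eta\|^2\le H\le CE .
\]
Integrating in time,
\begin{multline*}
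\sup_{[0,T]}\|\nabla\eta_{xx}\|^2+\int_0^T\|\theta_{xx}\|^2dt\\
\le CE(0)+C(\epsilon+\sqrt\delta)\cG(T)+C_\epsilon\Big(\sup_{[0,T]}\|\nabla\eta\|^2+\int_0^T\big(\|\sigma\|^2+\|u\|^2\big)dt\Big).
\end{multline*}
Insert this in \eqref{parab} and take $\epsilon$ and $\delta$ small.
\end{proof}

\section{The low-order estimate and stability}

Without differentiation, $\theta$ is not controlled by $\cD$. We therefore use the exact variational structure. The potential energy and its derivative are
\[
V(\eta)=\frac{B^2}2\int\frac{|\theta|^2}J-\frac G2|a|_0^2,\qquad
V'(\eta)v=B^2\int\Big(\frac{\theta\cdot v_x}J+\frac{|\theta|^2\partial_xv_1}{2J^2}\Big)-G\int_\Sigma av_2 .
\]
For $v\in\cV\cap Z$ let $w=v+v_1\theta/J$. Then $w\in Z_0$, $M^Tw=v$ and $Jw_1=v_1$. Multiply the momentum equation in \eqref{sys} by $w$ and integrate. By \eqref{ibp} the pressure cancels against the jump of $Se_2$. Also
\[
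(\theta/J)_x\cdot w=(\theta/J)_x\cdot v+\tfrac12v_1\partial_x|\theta/J|^2 .
\]
We obtain
\begin{equation}\label{exact}
\int\rho JD_tu\cdot w+\int S:\nabla w+V'(\eta)v=0 .
\end{equation}
The choice $v=\eta_t$ gives $w=u$. So, for every $B$, the energy $W=\frac12\int\rho J|u|^2+V(\eta)$ satisfies
\begin{equation}\label{energy}
W'=-\int S:\nabla u\le-C^{-1}\|\nabla u\|^2 .
\end{equation}

\begin{lemma}\label{virial}
Let $w=\eta+\eta_1\theta/J$ and $L=\frac14\int\mu J|\Gamma|^2+\int\rho Ju\cdot w$. Then
\[
L'+V'(\eta)\eta\le C\big(\|\nabla u\|^2+\sqrt E\,\cD+E^{5/6}\|\nabla u\|^{4/3}\big).
\]
\end{lemma}

\begin{proof}
Take $v=\eta$ in \eqref{exact}. By \eqref{comm}, $D_tw=u+u_1X\eta+\eta_1Xu$. Since $\|\eta\|_\infty+\|\theta\|_\infty\ls\sqrt E$,
\[
\int\rho JD_tu\cdot w=\frac d{dt}\int\rho Ju\cdot w+O(\|\nabla u\|^2).
\]
We have $\nabla w=\nabla\eta+(\theta/J)\otimes\nabla\eta_1+\eta_1\nabla(\theta/J)$ and $S=\mu\DD u+c(\theta)\nabla u$. With \eqref{Gam} this gives
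\[
\int S:\nabla w=\frac d{dt}\,\frac14\int\mu J|\Gamma|^2+O\big(\|\theta\|_\infty\|\nabla u\|\|\nabla\eta\|\big)+\int\eta_1S:\nabla(\theta/J).
\]
By \eqref{half}, the error term is at most a constant times
\begin{equation}\label{e1}
\cD^{1/4}E^{3/4}\|\nabla u\|=(\sqrt E\,\cD)^{1/4}\big(E^{5/6}\|\nabla u\|^{4/3}\big)^{3/4}.
\end{equation}

Consider the last integral. Every entry of $\nabla\theta$ other than $\partial_z\theta_1$ is, up to sign, a component of $\theta_x$. These entries contribute $O(\|\eta\|_\infty\|\nabla u\|\|\theta_x\|)=O(\sqrt E\cD)$. In each layer $\partial_z\theta_1=\partial_z\sigma_1$, so what remains is
\[
\int F\eta_1\,\partial_z\sigma_1=-\int(F_z\eta_1+F\partial_z\eta_1)\sigma_1-\int_\Sigma\jump{F\sigma_1}\eta_1 .
\]
Here $F$ is linear in $\nabla u$ with coefficients analytic in $\theta$. Thus $\|F\|\ls\|\nabla u\|$ and $\|F\|_Z\ls\sqrt\cD$, and the bulk term is $O(\sqrt E\cD)$. On $\Sigma$, the trace inequality and \eqref{half} give
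\begin{gather*}
|F|_0\ls\|\nabla u\|^{1/2}\cD^{1/4},\qquad|\sigma_1|_0\ls\sup_z\|\theta(\cdot,z)\|_{L^2}\ls(E\cD)^{1/4},\\
\|\eta_1\|_{L^\infty(\Sigma)}\ls|\eta_1|_0^{1/2}|\theta_1|_0^{1/2}\ls E^{3/8}\cD^{1/8}.
\end{gather*}
So the boundary term is at most a constant times
\begin{equation}\label{e2}
\|\nabla u\|^{1/2}(E\cD)^{5/8}=(\sqrt E\,\cD)^{5/8}\big(E^{5/6}\|\nabla u\|^{4/3}\big)^{3/8}.
\end{equation}
Apply Young's inequality to \eqref{e1} and \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $|B|\ge B_c$. By \eqref{Qsplit}, $Q(\eta)\ge B^2\|\sigma\|^2$. Both $2V(\eta)$ and $V'(\eta)\eta$ differ from $Q(\eta)$ by $O(\int|\theta|^3)$. By Lemma~\ref{critical} this is $O(\sqrt\delta\,Q(\eta))$. So for small $\delta$,
\[
W\simeq\|u\|^2+Q(\eta),\qquad V'(\eta)\eta\ge\tfrac12Q(\eta).
\]
Then \eqref{energy} gives $\sup\|u\|^2+\int_0^T\|\nabla u\|^2dt\ls E(0)$. Put
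\[
\mathcal F=E(0)+\sup_{[0,T]}\|\nabla\eta\|^2+\int_0^TQ(\eta)\,dt .
\]
By Proposition~\ref{high}, $\cG(T)\ls\mathcal F$. Multiplying \eqref{energy} by $1+t$ and integrating,
\begin{equation}\label{weight}
\sup_{[0,T]}(1+t)W+\int_0^T(1+t)\|\nabla u\|^2dt\ls W(0)+\int_0^TW\,dt\ls\mathcal F .
\end{equation}
By H\"older's inequality,
\[
\int_0^T\|\nabla u\|^{4/3}dt\le\Big(\int_0^T(1+t)\|\nabla u\|^2dt\Big)^{2/3}\Big(\int_0^\infty\frac{dt}{(1+t)^2}\Big)^{1/3}\ls\mathcal F^{2/3}.
\]
Also $\sup E^{5/6}\ls\sqrt\delta\,\mathcal F^{1/3}$ and $C^{-1}\|\nabla\eta\|^2-C\|u\|^2\le L\le CE$. Integrating Lemma~\ref{virial} therefore gives $\mathcal F\ls E(0)+\sqrt\delta\,\mathcal F$. Fix $\delta\le\delta_1$ small. We conclude that
\begin{equation}\label{apriori}
\sup_{[0,T]}E\le\delta\quad\Longrightarrow\quad\cG(T)+\mathcal F\le C_2E(0),
\end{equation}
with $C_2$ independent of $T$.

We may assume $C_1,C_2\ge1$. Let $\varepsilon_0=\delta/(C_1C_2)$. Suppose the solution exists on $[0,n]$ with $\cG(n)\le C_2E(0)$. Proposition~\ref{local} extends it uniquely to $[0,n+1]$ with $E\le\delta$. Then \eqref{apriori} gives $\cG(n+1)\le C_2E(0)$. By induction the solution is global and $\cG(\infty)\le C_2E(0)$.

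By \eqref{weight}, $\|u\|^2+Q(\eta)\ls E(0)/(1+t)$. If $|B|>B_c$, then $\|\theta\|^2\ls Q(\eta)$ by \eqref{Qsplit}. If $|B|=B_c$, Lemma~\ref{critical} gives $\|\theta\|^3\ls E(0)^{3/2}/(1+t)$. The stated rates follow from $b-Be_1=B\theta/J$ and \eqref{atrace}. Uniform decay follows from the last inequality in \eqref{prod} and $\|a\|_\infty\ls\|\theta\|_\infty$.
\end{proof}

\section{Instability below the threshold}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $0<|B|<B_c$.

\emph{Step 1: the growth rate.} We have $B^2\|\chi'\|^2<G\chi(0)^2$. By density, some $\psi\in C_c^\infty(-\ell_-,\ell_+)$ satisfies the same inequality. Take $0\ne\alpha\in C_c^\infty(\R)$, $\phi=\psi(z)\alpha(\epsilon x)$ and $v=(-\phi_z,\phi_x)$. Then
\[
Q(v)=\epsilon\big(B^2\|\psi'\|^2-G\psi(0)^2\big)\|\alpha'\|_{L^2}^2+O(\epsilon^3)<0
\]
for small $\epsilon$. For $s\ge0$ and $v\in\cV$ put
\[
\mathcal P_s(v)=s^2\int\rho|v|^2+s\cA(v,v)+Q(v),\qquad\Lambda=\sup\{s:\mathcal P_s\text{ takes a negative value}\}.
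\]
Then $\Lambda>0$, and $\Lambda<\infty$ by the trace and Korn inequalities. By continuity $\mathcal P_\Lambda\ge0$, so $\mathcal P_s$ is coercive on $\cV$ for $s>\Lambda$.

Suppose a $\cV$-valued function $h(t)$ satisfies
\begin{equation}\label{wave}
\langle\rho h_{tt},w\rangle+\cA(h_t,w)+Q(h,w)=\mathcal N(w)\qquad(w\in\cV).
\end{equation}
Then $y=e^{-st}h$ satisfies
\begin{equation}\label{shift}
\frac12\frac d{dt}\Big(\int\rho|y_t|^2+\mathcal P_s(y)\Big)+2s\int\rho|y_t|^2+\cA(y_t,y_t)=e^{-st}\mathcal N(y_t).
\end{equation}

\emph{Step 2: a growing linear solution.} Let $\lambda=7\Lambda/8$ and $\nu=3\Lambda/4$. Choose $\eta_*\in\cV\cap C_c^\infty$ with $\mathcal P_\lambda(\eta_*)<0$. Constants below may depend on $\eta_*$. Galerkin's method gives $\eta^L\in H^1_{\rm loc}([0,\infty);\cV)$ solving \eqref{wave} with $\mathcal N=0$, $\eta^L(0)=\eta_*$ and $\eta^L_t(0)=\lambda\eta_*$.

Apply \eqref{shift} with $s=\lambda$, noting that $y_t(0)=0$. We get $\mathcal P_\lambda(\eta^L(t))\le e^{2\lambda t}\mathcal P_\lambda(\eta_*)$, and hence
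\[
G|\eta_2^L|_0^2\ge\lambda\cA(\eta^L,\eta^L)+e^{2\lambda t}|\mathcal P_\lambda(\eta_*)| .
\]
Put $n(t)=\|\eta^L(t)\|_{H^1}$. For some $c_1>0$,
\begin{equation}\label{grow}
|\eta_2^L(t)|_0\ge c_1n(t),\qquad n(t)\ge c_1e^{\lambda t}.
\end{equation}
The continuous function $e^{-\nu t}n(t)$ tends to infinity. So there are times $T_j\to\infty$ at which it equals its maximum over $[0,T_j]$.

Fix a small $\beta>0$, independent of $j$. Put $\epsilon_j=\beta/n(T_j)$ and $m(t)=\beta e^{-\nu(T_j-t)}$. Then $\epsilon_j\to0$ and $\epsilon_jn(t)\le m(t)\le\beta$ on $[0,T_j]$.

\emph{Step 3: the nonlinear solution.} Take $\eta_0=\epsilon_j\eta_*$ and $u_0=\lambda(\eta_0+\eta_{0,1}\theta_0/J_0)$. These data are smooth, compactly supported and admissible. They satisfy $\eta_t(0)=\lambda\eta_0$ and $E(0)\ls\epsilon_j^2\ls m(0)^2$.

Suppose that on $[0,t_*]\subset[0,T_j]$ the solution exists with
\begin{equation}\label{boot}
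E\le\delta,\qquad\|\eta(t)\|_{H^1}\le2m(t).
\end{equation}
By \eqref{energy}, $\int_0^t\|\nabla u\|^2\ls E(0)+|a(t)|_0^2\ls m(t)^2$. Proposition~\ref{high} then gives
\begin{equation}\label{Gm}
\cG(t)\ls m(t)^2\qquad(0\le t\le t_*).
\end{equation}
Since $u=\eta_t+R$, \eqref{weak} shows that $h=\eta-\epsilon_j\eta^L$ solves \eqref{wave} with zero initial data and
\[
\mathcal N(w)=\int(f^\sharp-\rho R_t)\cdot w-\cA(R,w)-\int_\Sigma\kappa\cdot w .
\]
By \eqref{nl}, $|\mathcal N(w)|\ls\sqrt{E\cD}\,\|w\|_{H^1}$. Apply \eqref{shift} with $s=5\Lambda/4$, and absorb $\|y_t\|_{H^1}$ into $\cA(y_t,y_t)$. This gives
\begin{equation}\label{diff}
\|h(t)\|_{H^1}^2\ls\int_0^te^{2s(t-t')}E(t')\cD(t')\,dt'\ls m(t)^4\sum_{i\ge0}e^{(2s-4\nu)i}\ls m(t)^4 .
\end{equation}
In the second step we split $[0,t]$ into unit intervals and used \eqref{Gm}. In the third we used $s<2\nu$.

If $\beta$ is small, \eqref{diff} improves the second bound in \eqref{boot} to $\|\eta\|_{H^1}\le\frac32m$. By \eqref{Gm} and Proposition~\ref{local}, the solution extends to $t_*+1$ with $E\le C\beta^2\le\delta$. Since $\|\eta\|_{H^1}$ is continuous in $t$, \eqref{boot} holds on all of $[0,T_j]$. Finally, \eqref{grow} and \eqref{diff} give
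\[
|a(T_j)|_0\ge c_1\beta-C\beta^2\ge\tfrac12c_1\beta=:c_0 .\qedhere
\]
\end{proof}

\end{document}
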